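# The spectral measure at low energy without spectral hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=\Delta_g+V$ on an asymptotically conic manifold of dimension $n\ge2$, where $V$ is real, smooth on the compactification, and vanishes to second order at infinity. Guillarmou, Hassell and Sikora showed that the spectral measure of $P_+^{1/2}$ is conormal-Legendrian at low energy and found its leading term. They assumed that a Hardy-type operator on the boundary is strictly positive, and that zero is neither an eigenvalue nor a resonance. We remove both assumptions. For every such $P$, the spectral measure is conormal-Legendrian after multiplication by one scalar function of the energy, which cannot in general be omitted. We compute the order of vanishing and the leading term in all cases. Below the Hardy threshold, in the nondegenerate case, the wave and Schrödinger kernels behave like $t^{-1}$ times a quasi-periodic function of $\log t$, in every dimension and with no symmetry assumption.

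## 1. Introduction

The low energy resolvent on an asymptotically conic manifold was described off the spectrum in [GH1, GH2], and on the spectrum in [GHS], which builds on the fixed energy analysis of [HV1, HV2]. The resulting description of the spectral measure underlies restriction, Strichartz and dispersive estimates [GHS2, HZ, JZ]. Its two spectral hypotheses exclude the Laplacian on a surface, strong dipole potentials on $\mathbb R^3$, and all operators with a zero mode. Here we treat the general case.

### 1.1. Geometric setting

Let $M$ be a compact connected manifold of dimension $n\ge 2$, with interior $M^\circ$ and boundary $Y$, not necessarily connected. Let $x\le1$ be a boundary defining function, and put $r=1/x$, $\tau=\log r$. We assume only that
$$g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}\ \text{ near }Y,\qquad V\in x^2C^\infty(M;\mathbb R),$$
where $h(x)$ is a smooth family of metrics on $Y$. Let $P=\Delta_g+V$ and $R(\lambda+i0)=(P-(\lambda+i0)^2)^{-1}$. With $P_+$ the positive part of $P$, the spectral measure of $P_+^{1/2}$ on $\lambda>0$ is
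$$dE(\lambda)=\frac{2\lambda}{\pi}\operatorname{Im}R(\lambda+i0)\,d\lambda .\tag{1.1}$$

The operator
$$A=\Delta_{h(0)}+\tfrac14(n-2)^2+(x^{-2}V)|_Y$$
has eigenvalues $\nu_0^2\le\nu_1^2\le\cdots$ and real orthonormal eigenfunctions $\varphi_j$. We take $\nu_j\ge0$, or $\nu_j=i\kappa_j$ with $\kappa_j>0$. Put
$$\sigma=\operatorname{Re}\nu_0,\qquad d=\#\{j:\operatorname{Re}\nu_j=\sigma\}.$$

Choose a positive $\omega\in r^{1-n/2}C^\infty(M)$ such that $dm=\omega^2r^{-2}dg$ equals $d\tau\,dh(0)$ near $Y$. Then $P_b=r^2\omega^{-1}P\omega$ is symmetric with respect to $dm$. Near $Y$ it equals $-\partial_\tau^2+A(x)$, where $A(x)$ is a smooth family of operators on $Y$ and $A(0)=A$.

Throughout, $\epsilon>0$ is a small number which may decrease from line to line. We write $O(\lambda^{\alpha-0})$ for a quantity which is $O(\lambda^{\alpha-\eta})$ for all $\eta>0$, and use $O(r^{\alpha+0})$ similarly. Pointwise bounds on $M$ are understood to hold also after applying vector fields tangent to $Y$.

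### 1.2. Asymptotics

For $1\ll r\ll1/\lambda$, the eigenvalue equation is close to $(-\partial_\tau^2+A)u=0$ on a long cylinder. If $A>0$, the two ends of this cylinder decouple as $\lambda\to0$. Otherwise some modes travel its whole length and are reflected repeatedly. Summing the reflections produces a denominator, and polyhomogeneity is lost. We now introduce the zero energy data in terms of which the outcome is expressed.

Let $\mathcal K$ be the real null space of $P_b$ on $L^2(dm)$. A nonzero $\phi\in\mathcal K$ satisfies
$$\phi=r^{-\nu}W+O(r^{-\nu-\epsilon}),\qquad \nu=\nu(\phi)>0,\quad 0\ne W\in\ker(A-\nu^2),$$
unless it decreases rapidly, in which case we set $\nu(\phi)=\infty$. If $\nu(\phi)\le1$ we call $\phi$ a *resonance*. The other elements of $\mathcal K$ form a subspace $\mathcal K_e$, and $\omega\mathcal K_e$ is the real $L^2$ kernel of $P$. Define
$$\mu=\min\Big\{\sigma,\ \min_{0\ne\phi\in\mathcal K}|\nu(\phi)-1|-1\Big\}\ \ge -1,\qquad (u,v)=\lim_{R\to\infty}\int_{r<R}uv\,r^2dm .\tag{1.2}$$

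Let $\mathcal N$ be the space of real solutions of $P_bw=0$ such that $w=O(r^{\mu+0})$ and $(w,\phi)=0$ for all $\phi\in\mathcal K_e$. By Lemma 2.2 these limits exist, and $w\in\mathcal N$ is determined by its leading part $w^\infty$ at infinity. Put
$$\ell=\log(\lambda/2)+\gamma_E,\qquad \vartheta_j=\kappa_j\log(\lambda/2)-\arg\Gamma(1+i\kappa_j),$$
where $\gamma_E$ is Euler's constant. We define a positive definite quadratic form $q_\lambda$ on $\mathcal N$ as follows, with norms taken in $L^2(Y)$.

* If $\mu\ne0,-1$, then $w^\infty=r^\mu W$, and
$$q_\lambda(w)=4^\mu\,\Gamma(1+\mu)^2\,\|W\|^2 .$$
* If $\mu=0$, then $w^\infty=\sum_{\nu_j^2<0}\operatorname{Re}(\alpha_jr^{i\kappa_j})\varphi_j+\mathsf a+\mathsf b\log r$ with $\alpha_j\in\mathbb C$ and $\mathsf a,\mathsf b\in\ker A$, and
$$q_\lambda(w)=\sum_{\nu_j^2<0}\frac{\pi\kappa_j}{2\sinh\pi\kappa_j}\Big(\cosh(\pi\kappa_j)|\alpha_j|^2+\operatorname{Re}(\alpha_j^2e^{-2i\vartheta_j})\Big)+\|\mathsf a-\ell\mathsf b\|^2+\frac{\pi^2}4\|\mathsf b\|^2 .$$
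* If $\mu=-1$, then $w^\infty=r^{-1}W$, and
$$q_\lambda(w)=\|(\Lambda-\ell)W\|^2+\frac{\pi^2}4\|W\|^2 .$$
Here $\Lambda$ is the symmetric operator on the space of these $W$ defined by $\int_{r<R}w^2r^2dm=\|W\|^2\log R+\langle\Lambda W,W\rangle+o(1)$.

For small $\lambda$, the form $q_\lambda$ lies between $\ell^{-2}$ and $C\ell^2$ times a fixed positive form. Let $\{w_k\}$ be a $q_\lambda$-orthonormal basis of $\mathcal N$. Let $\{\phi_a\}$ be a $(\cdot,\cdot)$-orthonormal basis of $\mathcal K_e$, and put $W_a^e=\lim_{r\to\infty} r^{\mu+2}\phi_a$. Define the finite rank kernel
$$B(\lambda)=\sum_kw_k\otimes w_k+\frac{4^{-1-\mu}}{\Gamma(\mu+2)^2}\sum_{a,b}\langle W_a^e,W_b^e\rangle\,\phi_a\otimes\phi_b .\tag{1.3}$$

### 1.3. Main results and relation to previous literature

Threshold expansions in weighted spaces go back to Jensen and Kato [JK]; see also [JN], and [CD] for the plane. Wang [Wa] obtained them on manifolds with conical ends under a Hardy condition, allowing zero eigenvalues and resonances. Skibsted and Wang [SW] discovered the oscillation in $\log\lambda$ below the Hardy threshold. They treated radial potentials on $\mathbb R^n$, and explicitly left aside the nonradial case, where different oscillations and resonant states interact. These works describe the regime in which the spatial variables stay fixed as $\lambda\to0$.

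Off the spectrum, descriptions in all regimes were obtained in [GH2] for certain zero modes and resonances, and by Sher [Sh] for surfaces. On the spectrum, [GHS] assumes $A>0$ and $\mathcal K=0$. The later low energy analyses of Vasy [Va] and Hintz [Hi] allow more general coefficients, but keep the gap between the indicial roots which corresponds to $A>0$.

We use the space $M^2_{k,b}$ and the term *conormal-Legendrian* as in [GHS]; see Section 2.

**Theorem 1.1.** *There are $\lambda_0>0$ and a positive function $D$ on $(0,\lambda_0]$, polyhomogeneous at $0$ with $D^{\pm1}=O(\lambda^{-0})$, such that $R(\lambda\pm i0)$ is the sum of a pseudodifferential operator and $D(\lambda)^{-1}$ times a conormal-Legendrian kernel on $M^2_{k,b}$. If $A>0$ and $\mathcal K=0$, one can take $D=1$.*

**Theorem 1.2.** *The kernel $D(\lambda)\,dE(\lambda)$ is conormal-Legendrian on $M^2_{k,b}$. As $\lambda\to0$,*
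$$dE(\lambda)(z,z')=\lambda^{2\mu+1}\,\omega(z)\omega(z')\big(B(\lambda;z,z')+O(\lambda^\epsilon)\big)\,d\lambda .\tag{1.4}$$
*The remainder estimate holds in $C^\infty(M^\circ\times M^\circ)$ and is stable under $\lambda\partial_\lambda$. If $\mu=\sigma$, then $\dim\mathcal N=d$. The kernel $B(\lambda)$ always has norm at least $c|\log\lambda|^{-2}$, so the exponent $2\mu+1$ is exact.*

Theorem 2.4 gives the structure in more detail. If $A>0$, $\mathcal K=0$ and $Y$ is connected, then $\mu=\nu_0$ and $B$ is constant of rank one. This is the case of [GHS, Theorem 1.2], where $\epsilon$ is also made explicit; we do not optimize it. For $A\ge0$, formula (1.4) overlaps with [JK, Wa] in the settings of those papers. To our knowledge, the structure statement is new whenever either hypothesis of [GHS] fails, and (1.4) is new for nonradial operators with $A\not\ge0$, even on $\mathbb R^n$.

**Corollary 1.3.** *Suppose that $\mu>-1$, and that $\ker A=0$ if $\mu=0$. Then $B(\lambda)=\sum_\xi B_\xi\lambda^{i\xi}$, where $\xi$ runs over the integer combinations of the $2\kappa_j$; only $\xi=0$ occurs if $\mu\neq0$. Put $\zeta=2\mu+1+i\xi$, and let $\Phi\in C_c^\infty(-\lambda_0,\lambda_0)$ equal $1$ near $0$. As $t\to\infty$, locally uniformly on $M^\circ\times M^\circ$,*
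$$\int_0^\infty\Phi(\lambda)\frac{\sin t\lambda}{\lambda}\,dE(\lambda)=\omega\omega'\sum_\xi\Gamma(\zeta)\sin\Big(\frac{\pi\zeta}2\Big)\,t^{-\zeta}B_\xi+O(t^{-2\mu-1-\epsilon}),$$
$$\int_0^\infty\Phi(\lambda)e^{it\lambda^2}dE(\lambda)=\frac{\omega\omega'}2\sum_\xi\Gamma\Big(\frac{\zeta+1}2\Big)(-it)^{-(\zeta+1)/2}B_\xi+O(t^{-\mu-1-\epsilon}).$$
*In particular, suppose that $A$ is invertible, has $d\ge1$ negative eigenvalues, and $\mathcal K=0$. Then each kernel equals $t^{-1}F(\log t)+O(t^{-1-\epsilon})$, where $F$ is quasi-periodic and its mean has rank $d$.*

**Remark 1.4.** In the last situation let $d=1$, and write $w^\infty=\cos(\kappa_0\log r+\theta)\varphi_0$. Then
$$B(\lambda)=\frac{2\sinh\pi\kappa_0}{\pi\kappa_0}\;\frac{w\otimes w}{\cosh\pi\kappa_0+\cos2(\vartheta_0-\theta)} .$$
This contains infinitely many powers $\lambda^{i\xi}$. Hence $dE$ is not polyhomogeneous, and the factor $D$ is necessary. For another example, let $n=2$, $V=0$ and $Y$ be a circle. Then $\mathcal K=0$, $\omega\mathcal N$ consists of constants, and $dE=(\lambda/\operatorname{length}(Y)+O(\lambda^{1+\epsilon}))\,d\lambda$.

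**Remark 1.5.** We do not construct a parametrix with small global error. We first prove an a priori estimate, and then use it to bound the determinant of a gluing problem from below. Several ideas are borrowed. The reduction to $P_b$ and the treatment of infinity come from [GH1, GHS], and the long cylinder picture from analytic surgery [HMM]. Flux conservation is used for a single oscillating mode in [SW]. Finite-dimensional reduction of zero modes is classical [JK, JN, Wa]. Expansions in the form of quotients appear, for exactly conic ends, in [MS].

## 2. Geometric preliminaries

### 2.1. Spaces and kernels

Put $s=\lambda r$ and
$$L_\lambda=P_b-s^2,\qquad P_c=-\partial_\tau^2+A,\qquad L_0=-(s\partial_s)^2+A-s^2 .$$
Primes refer to the right variable. We write $R(\lambda+i0)=\omega\omega'G$. Then $G$ is a symmetric kernel which, integrated against $dm$, inverts $L_\lambda$. The pairing $\langle u,v\rangle=\int uv\,dm$ is bilinear, and $L^2$, $H^k$ refer to $dm$ and the cylindrical metric $x^2g$. Fix a smooth cutoff $0\le\chi\le1$ with $\chi(s)=1$ for $s\le1$ and $\chi(s)=0$ for $s\ge2$.

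The space $M_{k,b}$ is $[0,\lambda_0]\times M$ with $\{0\}\times Y$ blown up. The space $M^2_{k,b}$ is $[0,\lambda_0]\times M^2$ with the corner $\{0\}\times Y^2$ blown up, followed by the three corners of codimension two. Both projections to $M_{k,b}$ are b-maps [GHS, Section 2]. The faces of $M^2_{k,b}$ over $\lambda=0$ are $\mathrm{zf}$, $\mathrm{lb}_0$, $\mathrm{rb}_0$, $\mathrm{bf}_0$. Their interiors have coordinates $(z,z')$, $(s,y,z')$, $(z,s',y')$, $(s,y,s',y')$ respectively. At the other faces $\mathrm{lb},\mathrm{rb},\mathrm{bf}$, one or both of $s,s'$ are infinite.

Conormal-Legendrian kernels [GHS, Section 3.2] are polyhomogeneous at the first four faces and Legendre distributions at the last three. The relevant Legendrians are the conormal bundle $N^*\mathrm{Diag}_b$, the propagating Legendrian $L^{\rm bf}=L^{\rm bf}_+\cup L^{\rm bf}_-$, and $L^\sharp=L^\sharp_+\cup L^\sharp_-$, which corresponds to the oscillations $e^{\pm i(s+s')}$. The orders will always be
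$$m=-\tfrac12,\qquad p=\tfrac{n-2}2,\qquad r_{\rm lb}=r_{\rm rb}=\tfrac{n-1}2 .\tag{2.1}$$

Let $\mathcal O$ consist of the functions $e^{is}\langle s\rangle^{-1/2}b$, with $b$ polyhomogeneous on $M_{k,b}$ and smooth at $s=\infty$. Let $\mathcal O_2$ consist of the kernels $e^{i(s+s')}\langle s\rangle^{-1/2}\langle s'\rangle^{-1/2}b$, with $b$ polyhomogeneous on $M^2_{k,b}$ and smooth at $\mathrm{lb},\mathrm{rb},\mathrm{bf}$. By pullback, $\mathcal O\otimes\mathcal O\subset\mathcal O_2$. Kernels in $\omega\omega'\mathcal O_2$ are conormal-Legendrian of order $p$ for $L^\sharp_+$, and hence for the pair $(L^{\rm bf}_+,L^\sharp_+)$.

### 2.2. The b-calculus

We need the following results of Melrose [Me1, Chapters 5 and 6]; see also [Ma, Section 4].

**Proposition 2.1.** *Suppose $|\gamma|\ne\operatorname{Re}\nu_j$ for all $j$.*

1. *The map $P_b:r^\gamma H^{k+2}\to r^\gamma H^k$ is Fredholm. Its range is the annihilator of the null space in $r^{-\gamma}L^2$. For $\gamma>0$ its index is $\#\{j:\operatorname{Re}\nu_j<\gamma\}$.*
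2. *A polynomially bounded $u$ with $P_bu\in C_c^\infty$ is polyhomogeneous. If $u=O(r^{\alpha+0})$, then $u=u^\infty+O(r^{\alpha-\epsilon})$, where $P_cu^\infty=0$ and $u^\infty$ involves only exponents $\pm\nu_j$ of real part $\alpha$.*
3. *If $Q_0$ is the generalized inverse on $r^\gamma L^2$, then $r^{-\gamma}Q_0r^\gamma$ is the sum of a b-pseudodifferential operator of order $-2$ and a polyhomogeneous kernel on $[M^2;Y^2]$. All exponents have positive real part, except for a term of order zero without logarithm at the front face. There $Q_0$ restricts to the inverse $Q_c$ of $P_c$ on $e^{\gamma\tau}L^2(\mathbb R\times Y)$.*

*The same statements apply to other elliptic b-differential operators with normal operator $P_c$.*

**Lemma 2.2.** *If $P_bw=0$, $w=O(r^{\mu+0})$ and $\phi\in\mathcal K_e$, then $(w,\phi)$ exists. The map $w\mapsto w^\infty$ is injective on $\mathcal N$.*

*Proof.* We have $\nu(\phi)\ge\mu+2$, and the integral converges absolutely unless equality holds. In that case $\mu>-1$, so $(\mu+2)^2>\mu^2$, and the leading coefficient of $\phi$ is orthogonal to $w^\infty$ on $Y$. Thus $\int_Yw\phi r^2=O(r^{-\epsilon})$.

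If $w^\infty=0$, then $w=O(r^{\mu-\epsilon})$, and so $w\in\mathcal K$ because $\mu\le\sigma$. By (1.2) no resonance is $O(r^{\mu-\epsilon})$, so $w\in\mathcal K_e$. For $w\in\mathcal N$ this gives $(w,w)=0$. ∎

Let $\Psi^k$ denote the following part of the calculus of [GH1]. Its kernels are supported in $\{s,s'\le2\}$. Each is the sum of a kernel conormal of order $k$ at the lifted diagonal, smoothly up to the boundary, and a polyhomogeneous kernel on $M^2_{k,b}$. All exponents have positive real part, except for terms of order zero without logarithm at $\mathrm{zf}$ and $\mathrm{bf}_0$.

By [GH1, Proposition 2.10], $\Psi^k\Psi^l\subset\Psi^{k+l}$, and the smallest orders of vanishing over the four faces add under composition. Restriction to $\mathrm{zf}$ or $\mathrm{bf}_0$ is multiplicative [GH2, Section 2.2].

**Lemma 2.3.** *If $F\in\Psi^{-2}$ restricts to zero at $\mathrm{zf}$ and $\mathrm{bf}_0$, then $(1-F)^{-1}\in1+\Psi^{-2}$ for small $\lambda$.*

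*Proof.* We argue as in [GH1] and [GHS, Lemma 6.1]. The operator $F$ is $O(\lambda^\epsilon)$ on $L^2$, and $F^j\in\Psi^{-2j}$ vanishes to order $j\epsilon$ at all four faces. Write
$$(1-F)^{-1}=\sum_{j<2N}F^j+F^N(1-F)^{-1}F^N .$$
The middle factor and its $\lambda\partial_\lambda$ derivatives are bounded on $L^2$. So for large $N$ the last kernel has any prescribed conormal regularity and order of vanishing. ∎

### 2.3. Statement of the structure theorem

**Theorem 2.4.** *With $D$ as in Theorem 1.1,*
$$R(\lambda+i0)=R_1+R_2+R_3+D^{-1}R_4 ,$$
*where*

* *$R_1$ is pseudodifferential of order $-2$ in the calculus of [GH1];*
* *$R_2$ is conormal-Legendrian of order $m$ for the intersecting pair $(N^*\mathrm{Diag}_b,L^{\rm bf}_+)$;*
* *$R_3$ is conormal-Legendrian for the conic pair $(L^{\rm bf}_+,L^\sharp_+)$, with orders (2.1);*
* *$R_4\in\omega\omega'\mathcal O_2$.*

*The kernel $D\,dE/d\lambda$ is conormal-Legendrian for $(L^{\rm bf},L^\sharp)$, with orders (2.1). In the half-density normalization of [GHS], the exponents in its expansions at $\mathrm{zf}$, $\mathrm{lb}_0$, $\mathrm{rb}_0$, $\mathrm{bf}_0$ have real parts at least $2\mu+1$, $\mu$, $\mu$, $-1$ respectively.*

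## 3. The resolvent near infinity

### 3.1. Outgoing solutions

We call $u\in H^2_{\rm loc}$ *outgoing* if, for large $s$, it solves $L_\lambda u=0$ and equals $s^{-1/2}e^{is}b(1/s,y)$ with $b$ smooth. Its *far field* is $\beta(u)=b(0,\cdot)$. For compactly supported $f\in L^2$, the function $Gf$ is the unique outgoing solution of $L_\lambda u=f$ [Me2].

Let $0<\delta\le1/12$; it will be fixed in Section 5.1. On $\{s>\delta/2\}$, the operator $\lambda^{-2}P$ has metric $ds^2+s^2h(\lambda/s)$ and potential $\lambda^{-2}V(\lambda/s,y)$. Both are smooth in $\lambda\in[0,\lambda_0]$. Cap off this end with a fixed copy of the compact part of $M$, and extend both smoothly. This gives a smooth family $P^\lambda$ of operators on a fixed scattering manifold. Let $R^\lambda=(P^\lambda-1-i0)^{-1}$.

**Proposition 3.1** ([HV1, HV2, GHS])**.** *The kernel $R^\lambda$ is the sum of a scattering pseudodifferential operator of order $-2$ and Legendre distributions for $(N^*\mathrm{Diag}_b,L^{\rm bf}_+)$ and $(L^{\rm bf}_+,L^\sharp_+)$, with orders (2.1). Its imaginary part is a Legendre distribution for $(L^{\rm bf},L^\sharp)$. For $z'$ in a compact set, $e^{-is}s^{(n-1)/2}R^\lambda$ is smooth at $s=\infty$. All these terms are smooth in $\lambda\in[0,\lambda_0]$.*

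*Proof.* For fixed $\lambda$ this is the main theorem of [HV2], together with [HV1, Theorem 7.2]. Neither has a threshold hypothesis.

The parametrix of [HV2, Section 4] is constructed symbolically, and it is smooth in $\lambda$ for this family [GHS, Section 6.2]. Its error $E^\lambda$ is rapidly decreasing in the left variable, and is $e^{is'}s'^{-(n-1)/2}$ times a smooth function in the right variable. After the finite rank correction of [HV2, Section 6], $1+E^0$ is invertible, and therefore so is $1+E^\lambda$ for small $\lambda$. The identity
$$(1+E)^{-1}=1-E+E(1+E)^{-1}E$$
shows that the inverse differs from $1$ by a smooth family of kernels of the same type. The resulting correction to the parametrix is associated to $L^\sharp_+$. The cancellation at the diagonal in the imaginary part is the local argument of [GHS, Section 7.1]. ∎

Define $G_2(\lambda)=\lambda^{n-2}R^\lambda/(\omega\omega')$ on $\{s,s'>\delta/2\}$. In the variables $(s,y,s',y')$ it is smooth down to $\lambda=0$. For compactly supported $f$, the function $G_2f$ is an outgoing solution of $L_\lambda u=f$ in this region. By uniqueness for $P^\lambda$,
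$$u=G_2(\lambda)L_\lambda u\quad\text{if $u$ is outgoing and supported in }\{s\ge\delta\}.\tag{3.1}$$

### 3.2. The exact cone

The outgoing solution of $L_0u=0$ with far field $\varphi_j$ is $\mathsf H_{\nu_j}(s)\varphi_j$, where
$$\mathsf H_\nu=\sqrt{\pi/2}\;e^{i\pi(2\nu+1)/4}H^{(1)}_\nu .$$
By the Bessel series [AS, Chapter 9], $\mathsf H_\nu=\mathsf H^0_\nu+O(s^{-\operatorname{Re}\nu+\epsilon})$ as $s\to0$, with
$$\begin{aligned}
\mathsf H^0_\nu&=c_\nu s^{-\nu},\qquad |c_\nu|^2=4^\nu\Gamma(\nu)^2/2\pi\qquad(\nu>0),\\
\mathsf H^0_0&=\sqrt{\pi/2}\,e^{i\pi/4}\big(1+\tfrac{2i}\pi(\tau+\ell)\big),\\
\mathsf H^0_{i\kappa_j}&=\frac{e^{i\pi/4}}{\sqrt{2\kappa_j\sinh\pi\kappa_j}}\big(e^{\pi\kappa_j/2+i\vartheta_j}r^{i\kappa_j}-e^{-\pi\kappa_j/2-i\vartheta_j}r^{-i\kappa_j}\big).
\end{aligned}\tag{3.2}$$
For a finite sum $c=\sum c^j\varphi_j$ we write $\mathsf Hc=\sum c^j\mathsf H_{\nu_j}\varphi_j$, and similarly $\mathsf H^0c$. Then $P_c\mathsf H^0c=0$.

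For $\nu>0$ put $\mathsf h_\nu=\mathsf H_\nu/\mathsf H^0_\nu$ and $\hat\nu=\min(\nu,1)$. The identity $(s^\nu H^{(1)}_\nu)'=s^\nu H^{(1)}_{\nu-1}$ gives
$$\mathsf h_\nu'(s)=\begin{cases}-m_\nu s^{2\nu-1}+O(s),&\nu<1,\\ s\big(\frac{i\pi}2-\log\frac s2-\gamma_E\big)+O(s^{3-0}),&\nu=1,\\ O(s),&\nu>1,\end{cases}\qquad m_\nu=2^{1-2\nu}e^{-i\pi\nu}\frac{\Gamma(1-\nu)}{\Gamma(\nu)} .\tag{3.3}$$
In particular $\mathsf h_\nu=1+O(s^{2\hat\nu-0})$. For $\nu\ge2$ we also have $\mathsf h_\nu=1+s^2/(4\nu-4)+O(s^3)$.

## 4. Low energy estimates

### 4.1. Removing the zero modes

Complete the orthonormal basis of $\mathcal K_e$ to a basis $\{\phi_a\}$ of $\mathcal K$ as follows. For each $\nu\le1$, take resonances of rate $\nu$ whose leading coefficients form an orthonormal basis of the space of such coefficients. When $\nu=-\mu$, subtract elements of $\mathcal K_e$ so that these resonances lie in $\mathcal N$. If $\mu<\sigma$, the $\phi_a$ of rate $-\mu$ then form a basis of $\mathcal N$, possibly empty.

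Write $\phi_a=r^{-\nu_a}W_a+O(r^{-\nu_a-\epsilon})$. If $\phi_a$ decreases rapidly, take $W_a=0$ and any $\nu_a>\sigma+2$.

Choose real $f_a\in C_c^\infty(M^\circ)$ with $\langle f_a,\phi_b\rangle=\delta_{ab}$. If $\mu=\sigma$, then $\mathcal K=\mathcal K_e$ meets $\mathcal N$ trivially, and we also require the $f_a$ to annihilate $\mathcal N$. Set
$$K=\sum_af_a\otimes f_a,\qquad\tilde P_b=P_b+K,\qquad\tilde L_\lambda=L_\lambda+K .$$
Parts 1 and 2 of Proposition 2.1 hold for $\tilde P_b$ too.

**Lemma 4.1.** *The operator $\tilde P_b$ has no null space in $L^2$. If $\mu=\sigma$, its real null solutions of size $O(r^{\sigma+0})$ are exactly the elements of $\mathcal N$, and $\dim\mathcal N=d$.*

*Proof.* Let $\tilde P_bu=0$, with $u$ in either class. Pairing with $\phi_a$ produces no boundary term; in the second case this is because $\nu_a\ge\sigma+2$. Hence $\langle f_a,u\rangle=0$ for all $a$, and $P_bu=0$. So $u$ lies in $\mathcal K$, respectively $\mathcal N\oplus\mathcal K$, and its component in $\mathcal K$ is zero. Conversely $\tilde P_b\mathcal N=0$ when $\mu=\sigma$. Finally, $\tilde P_b$ is onto $r^{\sigma+\epsilon}L^2$, with index $d$. ∎

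If $u$ is outgoing and $f$ is either $L_\lambda u$ or $\tilde L_\lambda u$, Green's formula gives the flux identity
$$\operatorname{Im}\langle u,\bar f\rangle=\|\beta(u)\|^2 .\tag{4.1}$$

### 4.2. The a priori estimate

**Proposition 4.2.** *Fix $s_0\ge4$ and $0\le\gamma\le\sigma$. If $\lambda$ is small, $u$ is outgoing, and $f=\tilde L_\lambda u$ is supported in $\{s\le s_0\}$, then*
$$\|r^\gamma u\|_{H^2(s\le s_0)}+\lambda^{-\gamma}\|\beta(u)\|\le O(\lambda^{-0})\,\|r^\gamma f\|_{L^2}.$$

*Proof.* Since $1\le r\le s_0/\lambda$ in this region, we may assume $\gamma<\sigma$ when $\sigma>0$. Put $T=\log(1/\lambda)$, $\Omega_\tau=\{|\log r-\tau|<1\}$, and
$$N(u)=\sup_{0\le\tau\le T+\log s_0}e^{\gamma\tau}\|u\|_{H^2(\Omega_\tau)} .$$
By (3.1),
$$(1-\chi)u=G_2(\lambda)\big((1-\chi)f-[P_c,\chi]u\big).\tag{4.2}$$
This controls $\beta(u)$, so it suffices to show that $N(u)\le CT^3\|r^\gamma f\|$. Suppose not. Then there is a sequence with $\lambda\to0$, $N(u)=1$ and $\eta:=\|r^\gamma f\|=o(T^{-3})$. We pass to subsequences without comment.

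*Step 1: the cylinder.* For a fixed large $\tau_0$ and $\tau_0\le\tau\le T$, we have $P_cu=f+(A-A(x)+s^2)u$. Hence
$$e^{\gamma\tau}\|P_cu\|_{L^2(\Omega_\tau)}\le C(\eta+e^{-\tau}+e^{\tau-T}).$$
Cutting $u$ off near the two ends of this interval preserves the bound.

On the positive spectral subspace of $A$, apply the Green function $e^{-|\tau-\tau'|\sqrt A}/(2\sqrt A)$ and then local elliptic estimates. This Green function decays at an exponential rate greater than $\gamma$.

The remaining subspace is finite-dimensional, and is nonzero only if $\sigma=\gamma=0$. There let $v$ solve $P_cv=0$ with the same Cauchy data as $u$ at $\tau=T/2$, and apply Duhamel's formula, whose kernel grows at most linearly. Together these give
$$e^{\gamma\tau}\|u-v\|_{H^2(\Omega_\tau)}\le C\big(T^2\eta+e^{-\epsilon\tau}+e^{-\epsilon(T-\tau)}\big),\qquad\tau_0\le\tau\le T .\tag{4.3}$$
Here
$$v=\sum_{\nu_j^2<0}(\alpha_j^+r^{i\kappa_j}+\alpha_j^-r^{-i\kappa_j})\varphi_j+\Big(1-\frac\tau T\Big)\mathsf p+\frac\tau T\,\mathsf q,\qquad \mathsf p,\mathsf q\in\ker A .$$
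The coefficients are bounded, by (4.3) and $N(u)=1$.

*Step 2: the outer limit.* In the variables $(s,y)$, the functions $\lambda^{-\gamma}u$ are bounded in $H^2_{\rm loc}((0,\infty)\times Y)$. By ellipticity they converge there to a solution $u^{\rm out}$ of $L_0u^{\rm out}=0$. By (4.2), the limit is outgoing and the far fields converge. Each component of $u^{\rm out}$ is thus a multiple of $\mathsf H_{\nu_j}$.

If $\sigma>0$, the bound $u^{\rm out}=O(s^{-\gamma})$ forces $u^{\rm out}=0$. If $\sigma=0$, then (4.1) gives $\|\beta(u)\|^2\le CT\eta\to0$, and again $u^{\rm out}=0$. Now use (4.3) at $\tau=T-k$, letting first $\lambda\to0$ and then $k\to\infty$. We obtain $\alpha_j^\pm\to0$ and $\mathsf q\to0$.

*Step 3: the inner limit.* Let $\mathsf p\to\mathsf p_\infty$. In $H^2_{\rm loc}(M^\circ)$ we have $u\to u^{\rm in}$ with $\tilde P_bu^{\rm in}=0$. By (4.3), $u^{\rm in}=\mathsf p_\infty+O(r^{-\epsilon})$. Put $\theta=\chi(\lambda^{1/2}r)$. Then
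$$\langle f,\theta\,\overline{u^{\rm in}}\rangle=\langle u,[P_c,\theta]\overline{u^{\rm in}}\rangle-\langle u,s^2\theta\,\overline{u^{\rm in}}\rangle .$$
The left side is $O(T\eta)$ and the last term is $O(\lambda)$. In the middle term we replace $u$ by $v$ and $u^{\rm in}$ by $\mathsf p_\infty$. By (4.3), that term equals
$$T^{-1}\langle\mathsf p-\mathsf q,\overline{\mathsf p_\infty}\rangle+O(T^2\eta+\lambda^\epsilon).$$
Multiplying by $T$ and passing to the limit gives $\mathsf p_\infty=0$. So $u^{\rm in}\in L^2$, and $u^{\rm in}=0$ by Lemma 4.1.

Both limits vanish, and all coefficients of $v$ tend to zero. With (4.3) this gives $N(u)\to0$, a contradiction. ∎

In particular, for small $\lambda$ the finite rank perturbation $1+KG$ of the identity is injective, hence invertible. The symmetric kernel $\tilde G=G(1+KG)^{-1}$ gives the unique outgoing solution of $\tilde L_\lambda u=f$.

### 4.3. Approximate solutions

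Let $\psi(x)$ equal $1$ near $Y$, with support in the collar and away from the supports of the $f_a$. The operator $Z=\tilde P_b\psi-\psi P_c$ has coefficients of size $O(r^{-1})$. Let $c$ lie in a fixed finite sum of eigenspaces of $A$, and let $\rho$ be smooth. Both may depend on $\lambda$. Put $v=\chi\rho+\psi\mathsf Hc$. Direct calculation gives
$$\tilde L_\lambda v=\chi\tilde P_b(\rho+\psi\mathsf H^0c)+\Big\{[P_c,\chi]\rho-s^2\chi\rho+Z\mathsf Hc-\chi Z\mathsf H^0c\Big\}.\tag{4.4}$$

**Lemma 4.3.** *Suppose $\tilde L_\lambda v=f+e$ in $\{s\le4\}$, with $f$ supported in $\{s\le2\}$. For $0\le\gamma\le\sigma$,*
$$\|r^\gamma(\tilde Gf-v)\|_{L^2(s\le2)}+\lambda^{-\gamma}\|\beta(\tilde Gf)-c\|\le O(\lambda^{-0})\big(\|r^\gamma e\|_{L^2(s\le4)}+\lambda^{1-\gamma}\|c\|\big).$$

*Proof.* Let $k=L_0((1-\chi)\mathsf Hc)$, so that $G_2(0)k=(1-\chi)\mathsf Hc$ by (3.1). Put
$$v'=v+(1-\chi(s/2))\big(G_2(\lambda)-G_2(0)\big)k .$$
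This equals $v$ for $s\le2$ and $G_2(\lambda)k$ for $s\ge4$. It is therefore outgoing, with far field $c+O(\lambda\|c\|)$. On $\{2\le s\le4\}$ it differs from $v$ by $O(\lambda\|c\|)$ in $C^\infty$. Apply Proposition 4.2 to $\tilde Gf-v'$. ∎

To estimate errors we use the fact that, for $p\geq0$, the $L^1$ and $L^2$ norms of $s^pr^{-q}$ on $\{s\le4\}$ are $O(\lambda^{\min(p,q)-0})$.

Put $u_a=\tilde Gf_a$ and $\beta_a=\beta(u_a)$. Take $\rho=\rho_a:=\phi_a-\psi r^{-\nu_a}W_a$ and $c=\lambda^{\nu_a}W_a/c_{\nu_a}$. Then $v$ becomes
$$v_a=\chi\rho_a+\psi\,\mathsf h_{\nu_a}(s)\,r^{-\nu_a}W_a .$$
Since $\tilde P_b\phi_a=f_a$, formula (4.4) gives $\tilde L_\lambda v_a=f_a+e_a$, with $e_a=O(s^{2\hat\nu_a-0}r^{-\nu_a-\epsilon})$ for $s\le4$. Lemma 4.3, with $\gamma=0$ and $\gamma=\sigma$ respectively, yields
$$\|u_a-v_a\|_{L^2(s\le2)}=O(\lambda^{\hat\nu_a+\epsilon}),\qquad\beta_a=\lambda^{\nu_a}W_a/c_{\nu_a}+O(\lambda^{\nu_a+\epsilon})+O(\lambda^{\sigma+2\hat\nu_a-0}).\tag{4.5}$$

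### 4.4. Restoring the zero modes

Define the symmetric matrix $\mathbf M_{ab}=\delta_{ab}-\langle f_a,u_b\rangle$. Writing $L_\lambda u=f$ as $\tilde L_\lambda u=f+Ku$, we find that whenever $\mathbf M$ is invertible,
$$G=\tilde G+\sum_{a,b}(\mathbf M^{-1})_{ab}\,u_a\otimes u_b .\tag{4.6}$$
Put $\xi_a=-\nu_a$ for resonances, and $\xi_a=\mu$ for $\phi_a\in\mathcal K_e$.

**Lemma 4.4.** *The matrix $\mathbf M'_{ab}=\lambda^{\xi_b-\xi_a-2\hat\nu_a}\mathbf M_{ab}$ is block diagonal up to $O(\lambda^\epsilon)$. The blocks are $m_\nu$ for the resonances of rate $\nu<1$, $\ell-\frac{i\pi}2-\Lambda$ for those of rate $1$, and $-1$ for $\mathcal K_e$. In particular $(\mathbf M')^{-1}$ is bounded, and $(\det\mathbf M')^{\pm1}=O(\lambda^{-0})$.*

*Proof.* We have
$$\tilde L_\lambda(\chi\phi_a)=f_a+k_a,\qquad k_a=[P_c,\chi]\phi_a-s^2\chi\phi_a=O(s^2r^{-\nu_a}).\tag{4.7}$$
Pairing with $u_b$ gives $\mathbf M_{ab}=\langle k_a,u_b\rangle$. By symmetry assume $\nu_b\le\nu_a$, and put $\varpi=\min(2,\nu_a+\nu_b)$. By (4.5), replacing $u_b$ with $v_b$ costs $O(\lambda^{\min(2,\nu_a)+\hat\nu_b+\epsilon})=O(\lambda^{\varpi+\epsilon})$.

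Split $\langle k_a,v_b\rangle$ at $r=\lambda^{-1/2}$. In the inner part, $k_a=-s^2\phi_a$ and $v_b=\phi_b+O(s^\epsilon r^{-\nu_b})$. In the outer part,
$$k_a=L_0(\chi r^{-\nu_a}W_a)+O(s^2r^{-\nu_a-\epsilon}),\qquad v_b=\mathsf h_{\nu_b}r^{-\nu_b}W_b+O(r^{-\nu_b-\epsilon}).$$
All these remainders contribute $O(\lambda^{\varpi+\epsilon})$. The main outer term vanishes unless $\nu_a=\nu_b$, and is then evaluated by Green's formula. Hence
$$\mathbf M_{ab}=-\lambda^2\int_{r<\lambda^{-1/2}}\phi_a\phi_b\,r^2dm-\langle W_a,W_b\rangle\,\lambda^{\nu_b+1/2}\,\mathsf h_{\nu_b}'(\lambda^{1/2})+O(\lambda^{\varpi+\epsilon}).$$
We insert (3.3), recalling that $W_a\perp W_b$ when the rates differ. Modulo $O(\lambda^{\varpi+\epsilon})$, this gives
$$\mathbf M_{ab}=\begin{cases}\delta_{ab}\,m_{\nu_b}\lambda^{2\nu_b},&\nu_a+\nu_b<2,\\ \lambda^2\big((\ell-\frac{i\pi}2)\delta_{ab}-\langle\Lambda W_a,W_b\rangle\big),&\nu_a=\nu_b=1,\\ -\lambda^2(\phi_a,\phi_b),&\text{otherwise.}\end{cases}$$

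This proves the claim for two resonances, and for two elements of $\mathcal K_e$. For a mixed pair, with rates $\nu\le1<\nu'$, the scaling factor is $\lambda^{-\nu-\mu-2}$ or $\lambda^{\mu-\nu}$. The first is the larger, since $\mu\ge-1$. By (1.2),
$$\varpi-\nu-\mu-2=\min(-\nu-\mu,\ \nu'-2-\mu)\ge0,$$
so the remainder contributes $O(\lambda^\epsilon)$. The main term contributes at most $\lambda^{-\nu-\mu}|(\phi_a,\phi_b)|$. This is $O(\lambda^\epsilon)$ if $\nu<-\mu$. If $\nu=-\mu$ it vanishes, because the resonance lies in $\mathcal N$. ∎

## 5. Low energy resolvent construction

### 5.1. The inner inverse

Fix $0<\gamma<1$ smaller than every positive $\nu_j$. With $Q_0$ as in Proposition 2.1, put
$$Qf=v+\sum_a\big(\langle f,\phi_a\rangle-\langle v,f_a\rangle\big)\phi_a,\qquad v=Q_0\Big(f-\sum_a\langle f,\phi_a\rangle f_a\Big).$$
Then $Q$ is a real right inverse of $\tilde P_b$ on $r^\gamma L^2$, with the structure stated in Proposition 2.1(3).

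Let $U=s^2\chi(s/6\delta)$. Fix $\delta\le1/12$ so small that $\sup U\cdot\max(\|Q\|,\|Q_c\|)\le\frac12$. Then
$$G_1=Q(1-UQ)^{-1}$$
is a real, uniformly bounded right inverse of $\tilde P_b-U$. The latter operator equals $\tilde L_\lambda$ for $s\le6\delta$.

**Lemma 5.1.** *We have $\chi r^{-\gamma}G_1r^\gamma\chi\in\Psi^{-2}$.*

*Proof.* We conjugate every operator by $r^\gamma$ without changing the notation. Put $F=UQ\chi$. Then $\chi G_1\chi=\chi Q\chi(1-F)^{-1}$, and both $\chi Q\chi$ and $F$ lie in $\Psi^{-2}$.

Let $Q_U$ be the inverse of $P_c-U$ on $s^\gamma L^2((0,\infty)\times Y)$. In the variables $(s,y)$ it does not depend on $\lambda$, and Proposition 2.1(3) describes it at $s=0$. Thus $F'=\psi UQ_U\chi\psi\in\Psi^{-2}$. Now
$$(1-F)(1+F')=1-F'',\qquad F''=F-F'+FF' .$$
The factor $U$ makes $F''$ vanish at $\mathrm{zf}$. At $\mathrm{bf}_0$ it restricts to $U(Q_c-Q_U+Q_cUQ_U)\chi=0$. The result follows from Lemma 2.3. ∎

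Let $\{\tilde w_j\}$ be a basis of the null space of $\tilde P_b$ in $r^\gamma H^2$. These functions are polyhomogeneous and $O(r^{+0})$, and there are none if $A>0$. The null space of $\tilde P_b-U$ has the basis
$$z_j=(1-QU)^{-1}\tilde w_j=\tilde w_j+G_1U\tilde w_j .$$

Let $\Sigma=\{\delta<s<6\delta\}$, regarded as a fixed manifold with coordinates $(s,y)$. Composing $G_1$ with the kernel $U\tilde w_j\otimes f$, for a fixed $f\in C_c^\infty$, shows that $z_j|_\Sigma$ is polyhomogeneous in $\lambda$. Since $\|r^{-\gamma}U\tilde w_j\|=O(\lambda^{\gamma-0})$, we also have $z_j=O(\lambda^{-0})$ in $H^2(\Sigma)$.

### 5.2. The gluing problem

Choose real cutoffs in $s$ as follows:

* $\chi_1=1$ for $s\le3\delta$, $\chi_1=0$ for $s\ge4\delta$, and $\chi_2=1-\chi_1$;
* $\tilde\chi_1=1$ for $s\le5\delta$, with support in $s<6\delta$;
* $\tilde\chi_2=1$ for $s\ge2\delta$, with support in $s>\delta$.

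**Proposition 5.2.** *There is a polyhomogeneous $D_1(\lambda)$ with $D_1^{\pm1}=O(\lambda^{-0})$ such that $D_1\,1_\Sigma\tilde G1_\Sigma$ is polyhomogeneous in $\lambda$, with values in the bounded operators on $L^2(\Sigma)$. If $A>0$, one can take $D_1=1$.*

*Proof.* For $v_1,v_2\in L^2(\Sigma)$ and scalars $c_j$, define the outgoing function
$$\mathcal P(v_1,v_2,c)=\tilde\chi_1\Big(G_1v_1+\sum_jc_jz_j\Big)+\tilde\chi_2G_2v_2 .$$
Then $\mathcal T=\tilde L_\lambda\mathcal P$ takes values in $L^2(\Sigma)$. Explicitly, $\mathcal T(v_1,v_2,c)=\mathcal T'(v_1,v_2)+\sum c_jt_j$, where
$$\mathcal T'(v_1,v_2)=\sum_{i=1,2}\big(\tilde\chi_i+[P_c,\tilde\chi_i]G_i\big)v_i,\qquad t_j=[P_c,\tilde\chi_1]z_j .$$
By Lemma 5.1 and Proposition 3.1, $1_\Sigma\mathcal P$ and $\mathcal T$ are polyhomogeneous in $\lambda$. Moreover $\mathcal T'=\mathcal T'(0)+O(\lambda^\epsilon)$ and $t_j=O(\lambda^{-0})$.

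We first show that $\mathcal T$ is surjective, with a bound. Given $f\in L^2(\Sigma)$, let $u=\tilde Gf$ and $v_i=\tilde L_\lambda(\chi_iu)$. By (3.1), $\chi_2u=G_2v_2$. The function $\chi_1u-G_1v_1$ is annihilated by $\tilde P_b-U$, so it equals $\sum c_jz_j$, where
$$\sum_jc_j\tilde w_j=(1-QU)(\chi_1u-G_1v_1).$$
Thus $u=\mathcal P(v_1,v_2,c)$ and $f=\mathcal T(v_1,v_2,c)$. Proposition 4.2, with weight zero, bounds $v_1$, $v_2$ and $c$ by $O(\lambda^{-0})\|f\|$. Therefore
$$(\mathcal T\mathcal T^*)^{-1}=O(\lambda^{-0}),\qquad\tilde G1_\Sigma=\mathcal P\mathcal T^*(\mathcal T\mathcal T^*)^{-1}.\tag{5.1}$$
The second formula follows from uniqueness of outgoing solutions.

The operator $\mathcal T'(0)\mathcal T'(0)^*$ is $\tilde\chi_1^2+\tilde\chi_2^2\geq1$ plus a compact operator. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel. For small $\lambda$, the operator $S=\mathcal T'\mathcal T'^*+\Pi$ is invertible. Its inverse is bounded and polyhomogeneous, by the Neumann series. We have
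$$\mathcal T\mathcal T^*=S+J,\qquad J=\sum_jt_j\otimes\bar t_j-\Pi .$$
Put $D_1=\det(1+S^{-1}J)$. This is the determinant of a matrix of fixed size whose entries are polyhomogeneous and $O(\lambda^{-0})$. By Cramer's rule, $D_1(\mathcal T\mathcal T^*)^{-1}$ is polyhomogeneous.

Also, $1/D_1$ is the determinant of $(\mathcal T\mathcal T^*)^{-1}S$. This operator differs from the identity by one of bounded rank, and it is $O(\lambda^{-0})$ by (5.1). So $1/D_1=O(\lambda^{-0})$.

If $A>0$ there are no $t_j$, and $D_1=D_1(0)+O(\lambda^\epsilon)$. The lower bound forces $D_1(0)\ne0$, so $1/D_1$ is itself polyhomogeneous. ∎

### 5.3. Correction term and true resolvent

Put $G_0=\tilde\chi_1G_1\chi_1+\tilde\chi_2G_2\chi_2$. Then
$$\tilde L_\lambda G_0=1+E,\qquad E=\sum_{i=1,2}[P_c,\tilde\chi_i]G_i\chi_i .$$
By uniqueness, $\tilde G=G_0-\tilde GE$. Substituting the transpose of this identity into its right side gives
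$$\tilde G=G_0-G_0^TE+E^T(1_\Sigma\tilde G1_\Sigma)E .\tag{5.2}$$

The part of $M^2_{k,b}$ where the left variable lies in $\Sigma$ is $\Sigma\times M_{k,b}$. The supports of $d\tilde\chi_i$ and $\chi_i$ are disjoint. So Lemma 5.1 and Proposition 3.1 show that $(\lambda,z)\mapsto E(\cdot,z)$ is of class $\mathcal O$, with values in $C_c^\infty(\Sigma)$. Likewise $G_0(\cdot,z)|_\Sigma$ is of class $\mathcal O$, with values in distributions. The last two kernels in (5.2) are
$$\langle G_0(\cdot,z),E(\cdot,z')\rangle\qquad\text{and}\qquad\langle E(\cdot,z),\tilde GE(\cdot,z')\rangle .$$
By Proposition 5.2, it follows that $D_1(\tilde G-G_0)\in\mathcal O_2$.

In particular $D_1u_a\in\mathcal O$, and $D_1\mathbf M$ is polyhomogeneous. Put
$$D_2=\det(D_1\mathbf M'),\qquad D=|D_1^2D_2|^2 .$$
Then $D$ is positive and polyhomogeneous, and $D^{\pm1}=O(\lambda^{-0})$ by Lemma 4.4. Cramer's rule and (4.6) give
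$$D\,(G-G_0)\in\mathcal O_2 .\tag{5.3}$$

*Proof of Theorem 1.1, and of Theorem 2.4 apart from the exponents.* Let $R_4=D\,\omega\omega'(G-G_0)$. Lemma 5.1 and Proposition 3.1 express $\omega\omega'G_0$ as $R_1+R_2+R_3$. The incoming resolvent is the complex conjugate. Since $G_1$ and $D$ are real,
$$D\operatorname{Im}R(\lambda+i0)=D\lambda^{n-2}\tilde\chi_2(\operatorname{Im}R^\lambda)\chi_2+\operatorname{Im}R_4 ,$$
which is conormal-Legendrian for $(L^{\rm bf},L^\sharp)$. If $A>0$ and $\mathcal K=0$, we may take $D_1=D_2=1$. ∎

## 6. Spectral measure

By (4.1), $\operatorname{Im}\langle Gf,f\rangle=\|\beta(Gf)\|^2$ for real $f$. So it suffices to compute far fields, and the more singular real part of $G$ need not be expanded.

### 6.1. Far fields

**Lemma 6.1.** *Suppose $\mu=\sigma$. Let $f=O(r^{-\sigma-\epsilon})$ be real and independent of $\lambda$. Then $\beta(\tilde G\chi f)=c+O(\lambda^{\sigma+\epsilon})$, where $c$ lies in the span of the $\varphi_j$ with $\operatorname{Re}\nu_j=\sigma$, and*
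$$\frac2\pi\|c\|^2=\lambda^{2\sigma}\sum_k\langle f,w_k\rangle^2 .$$

*Proof.* Let $\mathcal W(u,w)=\int_Y(u\,\partial_\tau w-w\,\partial_\tau u)$. By Lemma 4.1 we may define a $d\times d$ matrix by
$$\mathcal J_{kj}=\sqrt{\pi/2}\;\lambda^\sigma\,\mathcal W(\mathsf H^0_{\nu_j}\varphi_j,w_k^\infty).$$
We claim that $\mathcal J$ is unitary. Substituting (3.2) shows that, for $w\in\mathcal N$,
$$\frac\pi2\lambda^{2\sigma}\sum_j|\mathcal W(\mathsf H^0_{\nu_j}\varphi_j,w^\infty)|^2=q_\lambda(w).$$
Hence $\operatorname{Re}(\mathcal J\mathcal J^*)=1$. If $\sigma>0$, the entries of $\mathcal J$ are real multiples of a single constant, and the claim follows. If $\sigma=0$, each $\mathsf H^0_{\nu_j}$ has Wronskian $-2i$ with its conjugate. In each component, use the identity
$$\mathcal W(u,w)\mathcal W(\bar u,w')-\mathcal W(\bar u,w)\mathcal W(u,w')=\mathcal W(u,\bar u)\mathcal W(w,w').$$
It shows that $\operatorname{Im}(\mathcal J\mathcal J^*)_{kl}$ is a multiple of $\mathcal W(w_k^\infty,w_l^\infty)$, which vanishes by Green's formula on $M$. This proves the claim.

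There is therefore a unique $c$ with $\mathcal W(\mathsf H^0c,w^\infty)=\langle f,w\rangle$ for all $w\in\mathcal N$. It has the stated norm, which is $O(\lambda^{\sigma-0})$. By Green's formula, $f-\tilde P_b(\psi\mathsf H^0c)=f-Z\mathsf H^0c$ annihilates $\mathcal N$. By Lemma 4.1 and Proposition 2.1(1), it equals $\tilde P_b\rho$ for some $\rho=O(\lambda^{-0}r^{-\sigma-\epsilon})$. The expression in braces in (4.4) is then $O(\lambda^{-0}s^\epsilon r^{-\sigma-\epsilon})$. Apply Lemma 4.3 with $\gamma=\sigma$. ∎

**Lemma 6.2.** *For $\phi_a\in\mathcal K_e$ we have $\beta_a=\lambda^{\mu+2}\big(W_a^e/c_{\mu+2}+O(\lambda^\epsilon)\big)$.*

*Proof.* If $\mu<\sigma$ this follows from (4.5). Suppose $\mu=\sigma$, so that $\nu:=\nu_a\ge\sigma+2$. Using the second order expansion of $\mathsf h_\nu$ in (4.4), we get $e_a=\lambda^2\chi e^0+O(s^3r^{-\nu-\epsilon})$, where
$$e^0=-r^2\rho_a+\frac{Z(r^{2-\nu}W_a)}{4\nu-4}=-r^2\phi_a+\frac{\tilde P_b(\psi r^{2-\nu}W_a)}{4\nu-4}.$$
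The first expression shows that $e^0=O(r^{-\sigma-\epsilon})$. The second shows that $\langle e^0,w\rangle=-(\phi_a,w)=0$ for $w\in\mathcal N$. Here the boundary term vanishes because $W_a\perp w^\infty$ and $2-\nu+\sigma\le0$.

Lemma 6.1 now gives $\beta(\tilde G\chi e^0)=O(\lambda^{\sigma+\epsilon})$. Finally apply Lemma 4.3 to $v_a$, with $f=f_a+\lambda^2\chi e^0$ and $\gamma=\sigma$. ∎

### 6.2. Expansion at zf

*Proof of Theorem 1.2.* Let $f\in C_c^\infty(M^\circ)$ be real. By (4.6),
$$\beta(Gf)=\beta(\tilde Gf)+\sum_a\lambda^{\xi_a}\langle u_a,f\rangle X_a,\qquad\text{where}\quad\sum_b\mathbf M'_{ab}X_b=\lambda^{-\xi_a-2\hat\nu_a}\beta_a .\tag{6.1}$$
Modulo $O(\lambda^\epsilon)$, the right side of this linear system is $W_a/c_{\nu_a}$ for resonances, by (4.5). For $\phi_a\in\mathcal K_e$ it is $W^e_a/c_{\mu+2}$, by Lemma 6.2. We solve the system with Lemma 4.4. Also $\langle u_a,f\rangle=\langle\phi_a,f\rangle+O(\lambda^\epsilon)$, by (4.5). Therefore
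$$\lambda^{-\mu}\beta(Gf)=\beta_{\mathcal N}-c_{\mu+2}^{-1}\sum_{\phi_a\in\mathcal K_e}\langle\phi_a,f\rangle W_a^e+O(\lambda^\epsilon),\tag{6.2}$$
where $\beta_{\mathcal N}$ is as follows.

* If $\mu=\sigma$, there are no resonances, and $\beta_{\mathcal N}=\lambda^{-\sigma}c$ with $c$ from Lemma 6.1.
* If $\mu<\sigma$, then $\beta(\tilde Gf)=O(\lambda^{\sigma-0})$ by Proposition 4.2, so it belongs to the remainder. So do the resonances with $\nu_a<-\mu$. Put $W_f=\sum_{\nu_a=-\mu}\langle\phi_a,f\rangle W_a$. Then $\beta_{\mathcal N}=0$ if this sum is empty. Otherwise $\beta_{\mathcal N}=W_f/(c_{-\mu}m_{-\mu})$ for $\mu>-1$, and $\beta_{\mathcal N}=c_1^{-1}(\ell-\frac{i\pi}2-\Lambda)^{-1}W_f$ for $\mu=-1$.

From (3.2) and (3.3) we have $\frac\pi2|c_\nu m_\nu|^2=4^{-\nu}\Gamma(1-\nu)^2$ and $\frac\pi2|c_1|^2=1$. So in every case
$$\frac2\pi\|\beta_{\mathcal N}\|^2=\sum_k\langle f,w_k\rangle^2 .$$

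The two main terms in (6.2) are orthogonal. Indeed, the first lies in the spectral subspace $A\le\mu^2$. The second lies in $\ker(A-(\mu+2)^2)$, and vanishes if $\mu=-1$. Since $\frac2\pi|c_{\mu+2}|^{-2}=4^{-1-\mu}\Gamma(\mu+2)^{-2}$, we conclude that
$$\mathcal R:=\frac2\pi\lambda^{-2\mu}\operatorname{Im}G-B(\lambda)$$
satisfies $\langle\mathcal Rf,f\rangle=O(\lambda^\epsilon)$, with $\epsilon$ independent of $f$. By polarization the same bound holds for $\langle\mathcal Rf,f'\rangle$.

It remains to strengthen this weak estimate. Compute $\det q_\lambda$ in a fixed basis of $\mathcal N$, and put $D_3=D\det q_\lambda$. This is polyhomogeneous, with $D_3^{\pm1}=O(\lambda^{-0})$. By Section 5.3, $D_3\mathcal R$ is polyhomogeneous in $\lambda$ with values in $C^\infty(M^\circ\times M^\circ)$. The weak estimate forces all its terms with exponent of real part less than $\epsilon$ to vanish.

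Similarly $D_3$ has no exponent of negative real part. So all $\lambda\partial_\lambda$ derivatives of $D_3$, and hence of $1/D_3$, are $O(\lambda^{-0})$. This proves (1.4), with the stated control of the remainder.

Finally, the minimum in (1.2) is attained by $\sigma$, by a resonance, or by an element of $\mathcal K_e$. In the first two cases $\mathcal N\ne0$, and in the third some $W_a^e\ne0$. Both terms of (1.3) are positive semidefinite and $q_\lambda=O(\ell^2)$. The lower bound on $B$ follows. ∎

### 6.3. The other faces

*Completion of the proof of Theorem 2.4.* By (4.7), $u_a=\chi\phi_a-\tilde Gk_a$, and $\|k_a\|=O(\lambda^{\hat\nu_a-0})$. Let $f=f(s,y)\in C_c^\infty((0,\infty)\times Y)$. Proposition 4.2 gives $\langle u_a,f\rangle=O(\lambda^{\hat\nu_a-0})$. Since $\xi_a\ge-\hat\nu_a$, formula (6.1) gives $\beta(Gf)=O(\lambda^{-0})$. For $f\in C_c^\infty(M^\circ)$ we found above that $\beta(Gf)=O(\lambda^{\mu-0})$.

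For real test functions of either kind,
$$\operatorname{Im}\langle Gf,f'\rangle=\operatorname{Re}\langle\beta(Gf),\overline{\beta(Gf')}\rangle .$$
So the expansions of $D\operatorname{Im}G$ at $\mathrm{zf}$, $\mathrm{lb}_0$, $\mathrm{rb}_0$, $\mathrm{bf}_0$ have no exponents with real part below $2\mu$, $\mu$, $\mu$, $0$ respectively. As a half-density,
$$dE/d\lambda=\tfrac2\pi\lambda\,rr'\operatorname{Im}G\;|dm\,dm'|^{1/2}.$$
The factor $\lambda rr'$ shifts the four orders by $1,0,0,-1$. ∎

### 6.4. Long time asymptotics

*Proof of Corollary 1.3.* Under the hypotheses, $q_\lambda$ depends on $\lambda$ only through the angles $2\vartheta_j$, and it is positive definite for all values of these angles. So $B$ is a real analytic function on a torus, and its Fourier coefficients decay exponentially.

For $\operatorname{Re}\zeta>-1$ and large $N$, we have
$$\int_0^\infty\Phi\,\lambda^{\zeta-1}\sin t\lambda\,d\lambda=\Gamma(\zeta)\sin\Big(\frac{\pi\zeta}2\Big)t^{-\zeta}+O\big((1+|\xi|)^Nt^{-N}\big),$$
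$$\int_0^\infty\Phi\,\lambda^\zeta e^{it\lambda^2}d\lambda=\frac12\Gamma\Big(\frac{\zeta+1}2\Big)(-it)^{-(\zeta+1)/2}+O\big((1+|\xi|)^Nt^{-N}\big).$$
The first coefficient is read as $\pi/2$ at $\zeta=0$. These formulas may be summed over the Fourier series.

The remainder in (1.4) is a symbol of order $\lambda^{2\mu+1+\epsilon}$. We split its integral at $\lambda=t^{-1}$, respectively $\lambda=t^{-1/2}$, and integrate by parts in the outer piece. This gives the stated errors.

In the last case of the corollary, $\mu=\sigma=0$. The mean of $F$ is a nonzero multiple of $\omega\omega'B_0$. The kernel $B_0$ is the mean of $B$ in $\log\lambda$, and $B$ is uniformly positive definite as an element of $\mathcal N\otimes\mathcal N$. So $B_0$ has rank $d$. ∎

## 7. Index of notation

| Notation | Meaning | Section |
|---|---|---|
| $A,\nu_j,\kappa_j,\sigma,d$ | boundary operator and its spectral data | 1.1 |
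| $\omega,dm,P_b$ | cylindrical form of $P$ | 1.1 |
| $\mathcal K,\mathcal K_e,\mathcal N$ | spaces of zero energy solutions | 1.2 |
| $\mu,q_\lambda,B$ | order and leading term of $dE$ | 1.2 |
| $L_\lambda,P_c,L_0,G$ | rescaled operator, its models, its inverse | 2.1 |
| $\mathcal O,\mathcal O_2,\Psi^k$ | classes of functions and kernels | 2.1, 2.2 |
| $\beta,G_2$ | far field, outer inverse | 3.1 |
| $\mathsf H_\nu,\mathsf H^0_\nu,\mathsf h_\nu$ | normalized Hankel functions | 3.2 |
| $\tilde P_b,\tilde G,\mathbf M$ | finite rank reduction | 4 |
| $G_1,\Sigma,D$ | inner inverse, gluing region, denominator | 5 |
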